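\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newenvironment{claimproof}{\par\noindent\textit{Proof of the claim:}\space}{\hfill$\blacksquare$\par\smallskip}

\def\eps{\varepsilon}
\def\cor{\chi_{\mathrm{or}}}
\def\cone{\operatorname{cone}}
\def\ex{\operatorname{ex}_{<}}

\title{The Tur\'an densities and tiling thresholds of edge-ordered graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which real numbers are Tur\'an densities, and which are minimum degree thresholds for perfect tilings, of a single edge-ordered graph. Every integer $k\geq 2$ is an order chromatic number, so the Tur\'an densities below $1$ are exactly $0,\frac12,\frac23,\frac34,\dots$. The tiling thresholds are exactly the rational numbers in $(0,1)$. This answers two questions of Araujo, Piga, Treglown and Xiang. We also show that a finite order chromatic number can be doubly exponential in the number of vertices. The previous lower bound, due to Gerbner, Methuku, Nagy, P\'alv\"olgyi, Tardos and Vizer, was singly exponential, and the new bound has the correct number of exponentials.
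\end{abstract}

\maketitle

\section{Introduction}

\subsection{Tur\'an densities of edge-ordered graphs}
A graph together with a total order of its edges is called \emph{edge-ordered}. A \emph{copy} of an edge-ordered graph $F$ in an edge-ordered graph $G$ is a subgraph of $G$ that is isomorphic to $F$ by a map preserving the order of the edges. For $F$ with at least one edge, $\ex(n,F)$ denotes the largest number of edges in an $n$-vertex edge-ordered graph with no copy of $F$.

Following~\cite{aptx}, we call $F$ \emph{Tur\'anable} if some complete graph contains a copy of $F$ however its edges are ordered. If $F$ is not Tur\'anable then $\ex(n,F)=\binom n2$. For the remaining graphs, Gerbner, Methuku, Nagy, P\'alv\"olgyi, Tardos and Vizer~\cite{gmnptv} introduced the following parameter.

\begin{definition}[Order chromatic number]
The \emph{order chromatic number} $\cor(F)$ of a Tur\'anable edge-ordered graph $F$ is the least chromatic number of a graph all of whose edge-orderings contain a copy of $F$.
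\end{definition}

They deduced from the Erd\H os--Stone--Simonovits theorem that
\begin{equation}\label{eq:ess}
\ex(n,F)=\Big(1-\frac1{\cor(F)-1}+o(1)\Big)\binom n2 ;
\end{equation}
see~\cite[Theorem 2.3]{gmnptv}. We refer to $1-1/(\cor(F)-1)$ as the \emph{Tur\'an density} of $F$. Much of the later work concerns the case $\cor(F)=2$; see, e.g.,~\cite{jjmt,kt1,kt2}. Larger values are poorly understood: as noted in~\cite{kt2}, there is a four-vertex graph whose order chromatic number is unknown.

For unordered graphs, the cliques show that every density of the form $1-1/k$ occurs. These examples are not available here. No edge-ordering of $K_4$ is Tur\'anable~\cite{gmnptv}, and by an argument of Tardos every Tur\'anable graph is $4$-colorable (see~\cite[Section 6]{aptx}). Araujo, Piga, Treglown and Xiang singled out the next question as one of the main open problems of the area.

\begin{question}[{\cite[Section 6]{aptx}}]\label{q:turan}
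Which real numbers are Tur\'an densities of Tur\'anable edge-ordered graphs?
\end{question}

Our first result shows that every value permitted by~\eqref{eq:ess} occurs.

\begin{theorem}\label{thm:all}
For every integer $k\geq 2$ there is an edge-ordered graph $F$ on at most $2k-1$ vertices with $\cor(F)=k$. Hence the Tur\'an densities of Tur\'anable edge-ordered graphs are precisely the numbers $1-1/k$ with $k\in\mathbb N$.
\end{theorem}

A second basic problem, studied in~\cite{gmnptv}, is how large $\cor(F)$ can be in terms of the number of vertices. Let $\chi_{\max}(h)$ be the maximum of $\cor(F)$ over Tur\'anable graphs $F$ on $h$ vertices. It was shown in~\cite{gmnptv} that $\chi_{\max}(h)$ is at least exponential in $h$. A doubly exponential upper bound follows from the quantitative form of Leeb's canonization theorem due to Reiher, R\"odl, Sales, Sames and Schacht~\cite{rrsss}. We show that two exponentials are needed.

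\begin{theorem}\label{thm:double}
There is a constant $C$ such that, for all sufficiently large $h$,
$$2^{2^{h/31}}\leq \chi_{\max}(h)\leq 2^{2^{h^C}}.$$
\end{theorem}

Only the lower bound is new. The closest earlier result is the doubly exponential lower bound for Leeb's theorem in~\cite{rrsss}, which, as reported there, was found independently by Conlon, Fox and Sudakov. That construction avoids four specific edge-orderings of a clique, none of which is Tur\'anable. A Tur\'anable graph has to lie inside all four of these orderings at once, and is therefore harder to avoid. Our host graph is a variant of the one in~\cite{rrsss}; the main point is to design a single Tur\'anable graph that it does not contain.

\subsection{Tiling thresholds}
An \emph{$F$-tiling} in $G$ is a set of pairwise vertex-disjoint copies of $F$, and it is \emph{perfect} if no vertex of $G$ is left uncovered. We call $F$ \emph{tileable} if some complete graph has a perfect $F$-tiling however its edges are ordered. For tileable $F$ and large $n$ divisible by $|F|$, let $f(n,F)$ be the least integer such that all $n$-vertex edge-ordered graphs $G$ with $\delta(G)\geq f(n,F)$ have a perfect $F$-tiling. If $f(n,F)=(\alpha+o(1))n$, then we say that $F$ has \emph{tiling threshold} $\alpha$.

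The corresponding function was determined up to an additive constant for unordered graphs by K\"uhn and Osthus~\cite{ko}, and asymptotically for vertex-ordered graphs in~\cite{blt,ft}. The edge-ordered problem was introduced by Araujo, Piga, Treglown and Xiang~\cite{aptx}, who characterized the tileable graphs and proved that monotone paths have tiling threshold $1/2$. They also raised the following question.

\begin{question}[{\cite[Section 6]{aptx}}]\label{q:tiling}
Which real numbers are tiling thresholds of tileable edge-ordered graphs without isolated vertices?
\end{question}

They exhibited the values $1/2$ and $2/3$. Expecting a full answer to be difficult, they proposed deciding first whether there are infinitely many values. We answer the question completely.

\begin{theorem}\label{thm:tiling}
A real number $\alpha$ is the tiling threshold of a tileable edge-ordered graph without isolated vertices if and only if $\alpha$ is rational and $0<\alpha<1$.
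\end{theorem}

An unordered graph with threshold close to $1$ must have large chromatic number. In contrast, we obtain every rational $\alpha\in(1/2,1)$ from a disjoint union of four stars and a triangle.

\smallskip

Theorems~\ref{thm:all}, \ref{thm:double} and~\ref{thm:tiling} are proved in Sections~\ref{sec:all}, \ref{sec:double} and~\ref{sec:tiling} respectively, and these sections can be read independently. Section~\ref{sec:conc} lists some open problems.

\subsection*{Notation}
We write $|G|$ for the number of vertices of $G$, and $e<e'$ if the edge $e$ precedes the edge $e'$. Note that all edge-orderings of a triangle are isomorphic, and likewise for the star $S_a$ with $a$ edges. Given edge-ordered graphs $F_1,\dots,F_r$, we write $F_1\oplus\dots\oplus F_r$ for their disjoint union, ordered so that the edges of $F_i$ precede those of $F_j$ whenever $i<j$.

A \emph{$k$-box} is an edge-ordered complete $k$-partite graph with labeled parts $V_1,\dots,V_k$. Its \emph{size vector} is $(|V_1|,\dots,|V_k|)$, and a \emph{sub-box} is the box induced by subsets $V_i'\subseteq V_i$. Thus $\cor(F)\leq k$ if and only if every $k$-box with sufficiently large parts contains a copy of $F$. Two vectors are \emph{within $D$} of each other if they differ by at most $D$ in every coordinate. The standard basis of $\mathbb R^k$ is $\mathbf e_1,\dots,\mathbf e_k$, and $\cone(C)$ is the set of nonnegative linear combinations of the vectors in $C$.

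\section{Proof of Theorem~\ref{thm:all}}\label{sec:all}

For $p\geq 0$, let $F_p$ be the following edge-ordered graph on $2p+5$ vertices. It consists of a triangle $T$ and, disjoint from it, a tree on the vertices $u,c,a_1,b_1,\dots,a_p,b_p$. The edges are
$$ua_1<a_1b_1<ua_2<a_2b_2<\dots<ua_p<a_pb_p<E(T)<uc .$$
We call $u$ the \emph{hub} and the paths $ua_ib_i$ the \emph{legs}. A single edge has order chromatic number $2$, so Theorem~\ref{thm:all} follows once we show that $\cor(F_p)=p+3$. This is the content of Propositions~\ref{prop:lower} and~\ref{prop:upper}.

\subsection{The lower bound}

\begin{proposition}\label{prop:lower}
For every $p\geq0$, every complete $(p+2)$-partite graph has an edge-ordering with no copy of $F_p$.
\end{proposition}

\begin{proof}
For $p=0$ there is no triangle, so let $p\geq1$. Fix a linear order on each of the parts $V_1,\dots,V_{p+2}$. To the edge $vw$ with $v\in V_i$, $w\in V_j$ and $i<j$, assign the \emph{key} $(i,-j,w,v)$, and call $i$ its \emph{level}. Order the edges lexicographically by their keys.

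Suppose that there is a copy of $F_p$, with hub $u\in V_j$. All edges at $u$ have level at most $j$, and for each $i<j$ the edges of level $i$ at $u$ are consecutive. Any two of $ua_1,\dots,ua_p$ are separated by an edge that misses $u$, so no two of them share a level below $j$. Hence $ua_p$ has level at least $\min\{p,j\}$.

If $j\leq p$, then $ua_p$ and $uc$ both have level $j$, and so do the edges of $T$. This is impossible, since the edges of any one level form a bipartite graph.

So $j>p$, and the edges of $T$ have level at least $p$. Therefore $T=xyz$ with $x\in V_p$, $y\in V_{p+1}$ and $z\in V_{p+2}$. The edge $ua_p$ has level at least $p$ and precedes $xz$, whose key is $(p,-(p+2),z,x)$. As $u\notin V_p$, this forces $u\in V_{p+2}$ and $u<z$. But then every edge at $u$ precedes $yz$, whose key is $(p+1,-(p+2),z,y)$. This contradicts $yz<uc$.
\end{proof}

\subsection{The upper bound}
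We first find a number of early stars with a common set of leaves.

\begin{lemma}\label{lem:stars}
Let $k\geq2$ and $p,s\in\mathbb N$. Every $k$-box with sufficiently large parts contains a sub-box $B$ with parts of size $s$, and distinct vertices $x_1,\dots,x_p\notin V(B)$, such that the following holds for some part $Y$ of $B$. Each $x_i$ is adjacent to all of $Y$, and
$$x_1y_1<x_2y_2<\dots<x_py_p<e\qquad\text{for all $y_1,\dots,y_p\in Y$ and $e\in E(B)$.}$$
\end{lemma}

\begin{proof}
Suppose first that $p=1$, and that all parts have size at least $k^2s^2+s$. Let $E_0$ be the shortest initial segment of the edges in which some vertex $x_1$ has $s$ neighbors inside one part, and let $Y$ be the set of these neighbors. The graph $E_0$ has maximum degree at most $ks$. We can therefore choose $s$-subsets of the other parts one after another, each avoiding the $E_0$-neighbors of $Y$ and of the subsets already chosen. Together with $Y$ they induce a sub-box that contains neither $x_1$ nor an edge of $E_0$, as required.

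In general, apply the case $p=1$ a total of $kp$ times, each time inside the sub-box found in the previous step. In at least $p$ of these steps the set $Y$ lies in the same part of the original box. The vertices found in $p$ such steps, together with the final sub-box, satisfy the lemma.
\end{proof}

\begin{proposition}\label{prop:upper}
For every $p\geq0$ there is a $t_p\in\mathbb N$ such that every $(p+3)$-box with parts of size at least $t_p$ contains a copy of $F_p$.
\end{proposition}

\begin{proof}
We use induction on $p$. For $p=0$, let $t_0:=2$ and take the largest edge together with a triangle disjoint from it.

Let $p\geq1$, and apply Lemma~\ref{lem:stars} with $s:=t_{p-1}+p+2$ to obtain $B$, $Y$ and $x_1,\dots,x_p$. For $i=1,\dots,p$ in turn, let $x_iy_i$ be the largest edge from $x_i$ to $Y\setminus\{y_1,\dots,y_{i-1}\}$. Set $Y':=Y\setminus\{y_1,\dots,y_p\}$. Then for all $y\in Y'$ and $e\in E(B)$,
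\begin{equation}\label{eq:legs}
yx_1<x_1y_1<\dots<yx_p<x_py_p<e .
\end{equation}
Let $yz$, with $y\in Y'$, be the largest edge of $B$ that meets $Y'$. Deleting $Y\cup\{z\}$ from $B$ leaves a $(p+2)$-box $B'$ with parts of size at least $t_{p-1}$.

Suppose that some edge $vw$ of $B'$ precedes $yz$, and pick $y'\in Y'\setminus\{y\}$. All edges of the triangle $y'vw$ precede $yz$. By~\eqref{eq:legs}, this triangle, the legs $yx_iy_i$ and the edge $yz$ form a copy of $F_p$ with hub $y$.

Otherwise $yz$ precedes every edge of $B'$. By induction, $B'$ contains a copy of $F_{p-1}$; let $u$ be its hub. Since $uy<yz$, adding $uyz$ as a new first leg gives a copy of $F_p$.
\end{proof}

\section{Proof of Theorem~\ref{thm:double}}\label{sec:double}

Consider a complete graph whose vertices are listed from left to right. It has four \emph{canonical} edge-orderings. In the \emph{min} and \emph{inverse min} orderings, the edges are sorted by their left endpoints, from left to right. In the \emph{max} and \emph{inverse max} orderings, they are sorted by their right endpoints, again from left to right. Ties are broken by the other endpoint: from left to right in the min and max orderings, and from right to left in the two inverse orderings. We use two known results.

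\begin{theorem}[\cite{gmnptv}; see also {\cite[Section 2.1]{aptx}}]\label{thm:canon}
An edge-ordered graph on $h$ vertices is Tur\'anable if and only if it has a copy in each of the four canonical orderings of $K_h$.
\end{theorem}

\begin{theorem}[\cite{rrsss}]\label{thm:leeb}
There is a constant $C$ such that every edge-ordered complete graph on at least $2^{2^{h^C}}$ vertices contains a canonically ordered $K_h$.
\end{theorem}

Together these give the upper bound in Theorem~\ref{thm:double}. The rest of the section proves the lower bound.

\subsection{A Tur\'anable graph}
We write $(c;\,l_1,\dots,l_r)$ for the star with center $c$ and edges $cl_1<\dots<cl_r$.

\begin{definition}
Let $t\geq 2$. The edge-ordered graph $H_t$ has $15t+1$ vertices: a vertex $z$ and, for each $i\in[t]$, nine vertices $w_i,u_i,v_i,x_i,y_i,a_i,b_i,p_i,q_i$ and the six vertices of two triangles $T_i$ and $T_i'$. Its edges, in increasing order, are first those of
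\begin{equation}\label{eq:first}
(w_i;\,x_1,\dots,x_t,z,y_t,\dots,y_1),\quad T_i
\end{equation}
for $i=1,\dots,t$ in turn, and then those of
\begin{equation}\label{eq:second}
(u_i;\,x_i,v_i,y_i),\quad v_ia_i,\quad T_i',\quad (p_i;\,a_i,b_i),\quad (q_i;\,z,b_i)
\end{equation}
for $i=1,\dots,t$ in turn.
\end{definition}

The idea is as follows. The parts of our host graph will be the leaves of a binary tree. The edges in~\eqref{eq:second} force one of $x_i,y_i$ to branch off from $z$ at a level that is different for each $i$. Each star in~\eqref{eq:first} then has to order these $t$ branchings in the same way. This amounts to about $t^2$ constraints on only $2t$ levels, so a random choice defeats it even when the tree has exponentially many levels. It matters that~\eqref{eq:second} does not specify which of $x_i,y_i$ branches off: in the next proof the min ordering uses $x_i$ and the inverse min ordering uses $y_i$.

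\begin{lemma}\label{lem:turanable}
The graph $H_t$ is Tur\'anable.
\end{lemma}

\begin{proof}
For each canonical ordering we give a left-to-right listing of $V(H_t)$. In these lists a triangle stands for its three vertices, $W$ stands for $w_1,T_1,\dots,w_t,T_t$, and $[\,\cdots]$ means that the bracketed sequence is repeated for $i=1,\dots,t$.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{ll}
min: & $W,\ [u_i,x_i,v_i,T_i',p_i,q_i],\ z,\ y_t,\dots,y_1,\ [a_i],\ [b_i]$;\\
inverse min: & $W,\ [u_i,y_i,v_i,T_i',p_i,q_i],\ [b_i],\ [a_i],\ z,\ x_t,\dots,x_1$;\\
max: & $x_1,\dots,x_t,\ [v_i],\ z,\ y_t,\dots,y_1,\ W,\ [u_i,a_i,T_i',b_i,p_i,q_i]$;\\
inverse max: & $[b_i],\ y_1,\dots,y_t,\ z,\ [v_i],\ x_t,\dots,x_1,\ W,\ [u_i,a_i,T_i',p_i,q_i]$.
\end{tabular}
\end{center}
Regard the edge $v_ia_i$ as a star centered at $v_i$ in the first two lists, and at $a_i$ in the last two. Then the following hold.
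\begin{itemize}
\item In every list, the centers and the triangles appear in the order given by~\eqref{eq:first} and~\eqref{eq:second}.
\item Each center is to the left of its leaves in the first two lists, and to the right of them in the last two.
\item The leaves of each star run from left to right in the first and third lists, and from right to left in the second and fourth.
\end{itemize}
So each list embeds $H_t$ in the corresponding canonical ordering, and Theorem~\ref{thm:canon} applies.
\end{proof}

\subsection{The host graph}
The construction below adapts that of~\cite[Section 2]{rrsss}, which is itself modeled on the stepping-up lemma of Erd\H os, Hajnal and Rado~\cite{ehr}.

Let $N:=\lfloor 2^{(t-1)/2}\rfloor$. In a uniformly random $N\times N$ matrix with entries $\pm1$, the expected number of $t\times t$ submatrices in which every column is constant equals $\binom Nt^2 2^{-t(t-1)}<1$. Fix a matrix $\sigma$ with no such submatrix.

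Given $n\in\mathbb N$, let $G$ be the complete $2^N$-partite graph on $\{-1,1\}^N\times[n]$ whose parts are indexed by $\{-1,1\}^N$. We write a vertex as $x=(x(1),\dots,x(N),x(N+1))$. Let $\lambda(x,y)$ be the least $k\in[N]$ with $x(k)\neq y(k)$, and set $\lambda(x,y):=\infty$ if there is none. The \emph{level} of an edge $xy$ is $\lambda(x,y)$.

For $k\in[N]$, let $<_k$ be the order on $V(G)$ obtained by comparing the vectors
$$\big(\sigma(k,1)x(1),\ \dots,\ \sigma(k,N)x(N),\ x(N+1)\big)$$
lexicographically. Order the edges of $G$ by increasing level. Among the edges $xy$ of level $k$, written so that $x(k)=-1$ and $y(k)=1$, compare first the vertices $x$ and then the vertices $y$, both according to $<_k$. We record the properties of $G$ that we need.
\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} For all $x,y,z$ we have $\lambda(x,z)\geq\min\{\lambda(x,y),\lambda(y,z)\}$, with equality if $\lambda(x,y)\neq\lambda(y,z)$.
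\item\label{G2} If $e$ precedes and $e'$ follows all the edges of some triangle, then $e$ has strictly smaller level than $e'$. (The edges of one level form a bipartite graph.)
\item\label{G3} If $wx$ and $wy$ both have level $k$, then $wx<wy$ if and only if $x<_ky$.
\item\label{G4} For all $z\in V(G)$ and $k,\ell\in[N]$, the set $\{x:\lambda(x,z)>\ell\}$ is an interval of $<_k$.
\end{enumerate}

\begin{lemma}\label{lem:host}
The graph $G$ contains no copy of $H_t$.
\end{lemma}

\begin{proof}
Suppose that it does, and identify the vertices of $H_t$ with their images. For $i\in[t]$ set
$$k_i:=\lambda(w_i,z),\qquad g_i:=\lambda(u_i,x_i),\qquad \ell_i:=\lambda(v_i,a_i).$$
Applying~\ref{G2} to the triangles $T_i$ and $T_i'$ gives
\begin{equation}\label{eq:levels}
k_1<\dots<k_t<g_1\leq\ell_1<g_2\leq\ell_2<\dots<g_t\leq\ell_t .
\end{equation}

\begin{claim}
For each $i\in[t]$ there is a vertex $r_i\in\{x_i,y_i\}$ with $g_i\leq\lambda(r_i,z)\leq\ell_i$.
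\end{claim}

\begin{claimproof}
The edges of the path $a_ip_ib_iq_iz$ come after $T_i'$, so their levels exceed $\ell_i$. By~\ref{G1} we get $\lambda(a_i,z)>\ell_i$, and hence $\lambda(v_i,z)=\ell_i$. The three edges of $H_t$ at $u_i$ have level at least $g_i$, so~\ref{G1} also gives $\lambda(x_i,z)\geq g_i$ and $\lambda(y_i,z)\geq g_i$.

Suppose that $\lambda(x_i,z)$ and $\lambda(y_i,z)$ both exceed $\ell_i$. Then $\lambda(x_i,y_i)>\ell_i\geq g_i$, so $u_iy_i$ has level $g_i$. As $u_ix_i<u_iv_i<u_iy_i$, all three of these edges have level $g_i$, and~\ref{G3} yields $x_i<_{g_i}v_i<_{g_i}y_i$. Now~\ref{G4} implies $\lambda(v_i,z)>\ell_i$, a contradiction.
\end{claimproof}

Let $d_i:=\lambda(r_i,z)$. By~\eqref{eq:levels}, the numbers $d_1,\dots,d_t$ are distinct and larger than $k_t$. Thus, for all $i,j\in[t]$, the edges $w_jr_i$ and $w_jz$ both have level $k_j$. By~\ref{G3} and the definition of $<_{k_j}$,
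$$w_jr_i<w_jz\quad\Longleftrightarrow\quad \sigma(k_j,d_i)\,z(d_i)=1 .$$
By~\eqref{eq:first}, the left-hand side holds exactly when $r_i=x_i$, a condition that does not involve $j$. So the submatrix of $\sigma$ with rows $k_1,\dots,k_t$ and columns $d_1,\dots,d_t$ has constant columns. This contradicts the choice of $\sigma$.
\end{proof}

\subsection{Proof of the lower bound}
Since $n$ was arbitrary, Lemmas~\ref{lem:turanable} and~\ref{lem:host} show that $H_t$ is Tur\'anable and $\cor(H_t)>2^N$. Given a large $h$, take $t:=\lfloor(h-1)/15\rfloor$ and add isolated vertices to $H_t$ until it has $h$ vertices; this preserves both properties. As $N\geq2^{h/31}$ for large $h$, Theorem~\ref{thm:double} follows.\qed

\section{Proof of Theorem~\ref{thm:tiling}}\label{sec:tiling}

We first reduce the problem to tiling boxes. We then show that tiling thresholds are rational, and finally construct a tile for each rational value. The use of complete multipartite graphs with one smaller part goes back to the bottle graphs of Koml\'os~\cite{komlos}, which were brought to ordered graphs in~\cite{blt,ft}. Tiling by repeated applications of Ramsey's theorem follows the approach of~\cite{aptx}, where it is credited to Caro.

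Throughout this section, $F$ is an edge-ordered graph on $h$ vertices, none of them isolated.

\subsection{Reduction to boxes}
Call an unordered graph \emph{good} if each of its edge-orderings has a perfect $F$-tiling. For $k\geq2$ let
$$I_k:=\Big(1-\frac1{k-1},\,1-\frac1k\Big)\qquad\text{and}\qquad w_k(\beta):=\big(1-\beta,\ \dots,\ 1-\beta,\ 1-(k-1)(1-\beta)\big)\in\mathbb R^k .$$
For $\beta\in I_k$, the entries of $w_k(\beta)$ are positive and sum to $1$, and the last one is the smallest. A box with size vector $Nw_k(\beta)$ has minimum degree $\beta N$.

\begin{definition}[Admissible]
A rational number $\beta\in I_k$ is \emph{admissible} if the following holds for every $D$ and all sufficiently large $N$ divisible by $h$: every $N$-vertex $k$-box whose size vector is within $D$ of $Nw_k(\beta)$ has a perfect $F$-tiling.
\end{definition}

A host graph of minimum degree below $n/2$ can be disconnected, so for $k=2$ we need one more notion. A \emph{cut} of $F$ is a set $A\subseteq V(F)$ such that $F=F[A]\oplus F[V(F)\setminus A]$. In particular, $\emptyset$ and $V(F)$ are cuts.

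We use the following special case of the K\"uhn--Osthus theorem. Each of its two conditions implies that $\operatorname{hcf}(B)=1$ in the terminology of~\cite{ko}.

\begin{theorem}[\cite{ko}]\label{thm:ko}
Let $B$ be a graph with chromatic number $k$, and let $\sigma(B)$ be the least size of a color class in a proper $k$-coloring of $B$. Suppose that either
\begin{enumerate}[label=\upshape(\roman*)]
\item $k\geq3$ and some proper $k$-coloring has two classes whose sizes differ by exactly $1$; or
\item $k=2$, some proper $2$-coloring has classes whose sizes differ by exactly $2$, and $B$ has two components of coprime orders.
\end{enumerate}
Then there is a constant $K$ such that every graph $G$ whose order $n$ is divisible by $|B|$, and which satisfies
$$\delta(G)\geq\Big(1-\frac{|B|-\sigma(B)}{(k-1)|B|}\Big)n+K,$$
has a perfect $B$-tiling.
\end{theorem}

\begin{lemma}[Reduction Lemma]\label{lem:reduction}
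Let $\beta\in I_k$ be admissible. If $k=2$, suppose also that the sizes of the cuts of $F$ have greatest common divisor $1$. Then $F$ is tileable and $f(n,F)\leq\beta n+O(1)$.
\end{lemma}

\begin{proof}
Write $w:=w_k(\beta)$, and let $N$ be a large even multiple of $h$ such that $Nw$ is integral. We construct a good graph $B$ to which Theorem~\ref{thm:ko} applies.

If $k\geq3$, let $B$ be the complete $k$-partite graph with size vector $Nw+\mathbf e_1-\mathbf e_k$. It is good because $\beta$ is admissible, and its first two parts show that (i) holds.

If $k=2$, let $B$ be the disjoint union of
$$B_1:=K_{(1-\beta)N+2,\ \beta N-1}\qquad\text{and}\qquad B_2:=K_{(1-\beta)N,\ \beta N-1}.$$
The orders $N+1$ and $N-1$ of the components are coprime, and $B$ has a $2$-coloring with classes of sizes $N+1$ and $N-1$. So (ii) holds.

To see that this $B$ is good, fix an edge-ordering. Comparing the median edges of the two components, we find $i\in\{1,2\}$ such that the smaller half of $E(B_i)$ precedes the larger half of $E(B_{3-i})$. Since $\beta$ is admissible, some fixed complete bipartite graph on at least $h^2$ vertices is good. For large $N$, the K\H ov\'ari--S\'os--Tur\'an theorem finds this graph in both halves, so each half contains $h$ vertex-disjoint copies of $F$.

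The sizes of the cuts generate $\mathbb Z/h\mathbb Z$. Hence there are cuts $A_1,\dots,A_r$, with $r<h$ and repetitions allowed, such that $\sum_j|A_j|\equiv|B_i|\pmod h$. For each $j\in[r]$, combine $F[A_j]$ from the $j$th copy in $B_i$ with $F[V(F)\setminus A_j]$ from the $j$th copy in $B_{3-i}$. This gives $r$ disjoint copies of $F$. They use fewer than $h^2$ vertices, and after their removal both components have order divisible by $h$. By admissibility, what remains of each component has a perfect $F$-tiling. So $B$ is good.

In both cases $\sigma(B)/|B|$ is at most the last entry of $w$, so the coefficient of $n$ in Theorem~\ref{thm:ko} is at most $\beta$. Let $n$ be a large multiple of $h$, and let $G$ be an $n$-vertex edge-ordered graph with $\delta(G)\geq\beta n+K+|B|$. Let $q$ be the remainder of $n$ modulo $|B|$, and note that $h$ divides $q$. After deleting any $q$ vertices of $G$, the underlying graph has a perfect $B$-tiling. In particular $G$ contains $B$, and hence $q/h$ disjoint copies of $F$. Delete these, tile the rest with copies of $B$, and tile each copy of $B$ with copies of $F$.
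\end{proof}

\subsection{Uniform boxes}
Fix $k\geq2$. The \emph{type} of a set $X$ of vertices in a $k$-box is $(|X\cap V_1|,\dots,|X\cap V_k|)$. The \emph{profile} of the box is the set $C$ of types of the copies of $F$ in it. We call the box \emph{uniform} if every set whose type lies in $C$ spans a copy of $F$. The following is immediate.

\begin{fact}\label{fact:uniform}
A uniform box with profile $C$ has a perfect $F$-tiling if and only if its size vector is a nonnegative integer combination of the vectors in $C$. Each of its sub-boxes with parts of size at least $h$ is uniform with profile $C$.\qed
\end{fact}

Color the $h$-sets of a given type according to whether they span a copy of $F$, and apply the product Ramsey theorem (see~\cite[Chapter 5]{grs}) once for each type. This shows that for every $m$ there is an $R(m)$ such that every $k$-box with parts of size at least $R(m)$ has a uniform sub-box with parts of size $m$.

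Let $\mathcal C_k$ be the family of those sets that are profiles of uniform $k$-boxes with all parts arbitrarily large. There are finitely many possible profiles. So there is an $m_0\geq h$ such that every uniform $k$-box with parts of size at least $m_0$ has its profile in $\mathcal C_k$.

\begin{lemma}[Almost Perfect Tiling Lemma]\label{lem:almost}
Let $w\in\mathbb Q^k$ have positive entries with sum $1$, and suppose that $w\in\cone(C)$ for all $C\in\mathcal C_k$. For every $D$ there is a $D'$ such that every $k$-box whose size vector is within $D$ of a real multiple of $w$ has an $F$-tiling missing at most $D'$ vertices.
\end{lemma}

\begin{proof}
As $w$ is rational, there is an $M\in\mathbb N$ such that $Mw$ has entries at least $m_0$ and, for each $C\in\mathcal C_k$, is a nonnegative integer combination of the vectors in $C$. By Fact~\ref{fact:uniform}, every uniform box with size vector $Mw$ has a perfect $F$-tiling. Remove such sub-boxes for as long as all parts have size at least $R(M)$. The size vector stays within $D$ of a multiple of $w$. So when the process stops, all parts have bounded size.
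\end{proof}

The three conditions in the next lemma exclude the usual space, divisibility and covering obstructions to perfect tilings (compare~\cite{ft,lang}).

\begin{lemma}\label{lem:criterion}
Let $\beta\in I_k$ be rational, and suppose that
\begin{enumerate}[label=\upshape(\alph*)]
\item\label{space} $w_k(\beta)$ lies in the interior of $\cone(C)$ for every $C\in\mathcal C_k$;
\item\label{div} for every $C\in\mathcal C_k$, the lattice generated by $C$ contains all the vectors $\mathbf e_i-\mathbf e_j$;
\item\label{cover} in every $k$-box with sufficiently large parts, each vertex lies in a copy of $F$.
\end{enumerate}
Then $\beta$ is admissible.
\end{lemma}

\begin{proof}
Write $w:=w_k(\beta)$. Given $D$, let $D'$ be as in Lemma~\ref{lem:almost}. Choose $M\in\mathbb N$ large in terms of $D'$, with $Mw$ integral. Consider an $N$-vertex $k$-box with size vector within $D$ of $Nw$, where $N$ is a multiple of $h$ that is large in terms of $M$.

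Set aside a uniform sub-box $U$ with size vector $Mw$, and let $C\in\mathcal C_k$ be its profile. By Lemma~\ref{lem:almost}, the rest of the box has an $F$-tiling missing at most $D'$ vertices. By~\ref{cover}, we can cover these vertices one at a time, each by a copy of $F$ whose other $h-1$ vertices are unused vertices of $U$. What remains of $U$ has a size vector $x$ that is within $hD'$ of $Mw$, and the sum of its entries is divisible by $h$.

By~\ref{space}, we can write $w=\sum_{c\in C}\mu_cc$ with all $\mu_c>0$. The integer vector $x-\sum_{c}\lfloor M\mu_c\rfloor c$ is bounded independently of $M$, and the sum of its entries is divisible by $h$. By~\ref{div}, it is an integer combination of the vectors in $C$, with coefficients bounded independently of $M$. As $M$ is large, $x$ is a nonnegative integer combination of the vectors in $C$. Fact~\ref{fact:uniform} now completes the tiling.
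\end{proof}

\subsection{Tiling thresholds are rational}

\begin{proposition}\label{prop:rational}
If $F$ is tileable and has tiling threshold $\alpha$, then $\alpha\in\mathbb Q\cap(0,1)$.
\end{proposition}

\begin{proof}
A complete bipartite graph with a part of size less than $n/h$ has no perfect $F$-tiling, so $\alpha>0$. The Hajnal--Szemer\'edi theorem implies that $\alpha<1$; see~\cite[Theorem 1.6]{aptx}.

Suppose that $\alpha$ is irrational. Then $\alpha\in I_k$ for some $k\geq2$. Let
$$J:=\{\beta\in\mathbb R: w_k(\beta)\in\cone(C)\text{ for all }C\in\mathcal C_k\}.$$
The set $J$ is defined by finitely many weak linear inequalities with rational coefficients, so it is a closed interval whose finite endpoints are rational.

Let $\gamma\in I_k$ be rational with $\gamma>\alpha$, and let $C\in\mathcal C_k$. For suitable arbitrarily large multiples $N$ of $h$, there is a uniform box with profile $C$ and size vector $Nw_k(\gamma)$. It has minimum degree $\gamma N$, and hence a perfect $F$-tiling. Thus $\gamma\in J$. It follows that $\alpha\in J$. Since $\alpha$ is not an endpoint of $J$, there are rationals $\beta_0<\beta<\alpha$ in $J\cap I_k$.

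We claim that $\beta$ is admissible. For some $\theta\in(0,1)$ we have
$$w_k(\beta)=(1-\theta)\,w_k(\beta_0)+\theta\,(1/k,\dots,1/k).$$
Consider an $N$-vertex box with size vector $Nw_k(\beta)+O(1)$, where $N$ is a large multiple of $h$. Choose a sub-box whose size vector is within $1$ of $(1-\theta)Nw_k(\beta_0)$, and use Lemma~\ref{lem:almost} to tile all but $O(1)$ of its vertices. The uncovered vertices of the whole box induce a box with parts of size $\theta N/k+O(1)$. Its order $N'$ is divisible by $h$, and its minimum degree is $(1-1/k)N'-O(1)$. As $\alpha<1-1/k$, it has a perfect $F$-tiling. So $\beta$ is admissible.

If $k=2$, consider two disjoint cliques of orders $mh+1$ and $mh-1$, ordered so that the edges of the first precede those of the second. As $\alpha<1/2$, this graph has a perfect $F$-tiling for large $m$. Each copy of $F$ meets the first clique in a cut, so $mh+1$ is a sum of sizes of cuts. Since $h$ is also the size of a cut, these sizes have greatest common divisor $1$.

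In either case, Lemma~\ref{lem:reduction} gives $f(n,F)\leq\beta n+O(1)$. This contradicts $\beta<\alpha$.
\end{proof}

\subsection{Constructing the tiles}
Our tiles are built mostly from stars, which we embed using the following observation.

\begin{fact}\label{fact:stars}
Fix $\eps>0$, $q\in\mathbb N$ and $L=S_{a_1}\oplus\dots\oplus S_{a_r}$, and let $t$ be large. Every edge-ordered bipartite graph with parts of size $t$ and at least $\eps t^2$ edges contains a copy of $L$ that avoids any $q$ given vertices. Moreover, for each star we may prescribe the part containing its center.
\end{fact}

\begin{proof}
Split the sequence of edges into $r$ consecutive pieces of almost equal size, and embed the $i$th star in the $i$th piece. After deleting the $O(1)$ vertices that are forbidden or already used, this piece still has $\Omega(t^2)$ edges. So it has a vertex of degree $\Omega(t)$ in each part.
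\end{proof}

\begin{proposition}\label{prop:large}
Every rational $\alpha\in(1/2,1)$ is a tiling threshold.
\end{proposition}

\begin{proof}
Choose $h$ such that $s:=(1-\alpha)h$ is an integer with $s\geq4$ and $h\geq2s+5$. Set $a:=s-3$ and $b:=h-s-8$, so that $1\leq a\leq b$. The graph
$$F:=S_2\oplus S_a\oplus K_3\oplus S_b\oplus S_2$$
has $a+b+11=h$ vertices.

For the lower bound, let $n$ be divisible by $h$. Obtain $G$ from $K_n$ by deleting all edges inside a set $X$ of size $(1-\alpha)n+1$, so that $\delta(G)=\alpha n-1$. Order $G$ so that the edges meeting $X$ come first. In any copy of $F$, the triangle has an edge missing $X$, so the last two stars avoid $X$. The copy therefore has at most $2+a+1=s$ vertices in $X$. Hence $n/h$ copies cannot cover $X$, and $G$ has no perfect $F$-tiling.

For the upper bound, let $\beta>\alpha$ be rational and not of the form $1-1/r$. Then $\beta\in I_k$ for some $k\geq3$. Since $\beta$ can be taken arbitrarily close to $\alpha$, by Lemma~\ref{lem:reduction} it suffices to verify the conditions of Lemma~\ref{lem:criterion}.

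\begin{claim}\label{claim:three}
The parts of any $3$-box with sufficiently large parts can be named $P,Q,R$ so that the following holds. There is a copy of $F$ whose first two stars lie between $P$ and $Q$ and whose last two stars lie between $Q$ and $R$. Moreover, for each star we may prescribe which of its two parts contains the center.
\end{claim}

\begin{claimproof}
We may assume that all parts have size $t$. The smallest and largest edges of a triangle lie in different pairs of parts. So we can name the parts so that at least $t^3/6$ triangles have their smallest edge between $P$ and $Q$ and their largest edge between $Q$ and $R$. Let $E^-$ consist of the $\lfloor t^2/20\rfloor$ smallest edges between $P$ and $Q$, and let $E^+$ consist of the $\lfloor t^2/20\rfloor$ largest edges between $Q$ and $R$. At most $t^3/10$ triangles use an edge of $E^-\cup E^+$, so one of our triangles does not. Its edges come after all of $E^-$ and before all of $E^+$. By Fact~\ref{fact:stars}, we can embed the first two stars in $E^-$ and the last two in $E^+$.
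\end{claimproof}

Let $C\in\mathcal C_k$, and apply Claim~\ref{claim:three} to any three parts $V_i,V_j,V_l$ of a large box with profile $C$. Moving the center of the first $S_2$ from $P$ to $Q$ changes the type of the copy by $\mathbf e_P-\mathbf e_Q$. In the same way, the last $S_2$ yields $\mathbf e_Q-\mathbf e_R$. So the lattice generated by $C$ contains $\mathbf e_i-\mathbf e_j$, and~\ref{div} holds.

Next, one of $V_i,V_j$ belongs to $\{P,Q\}$ while the other belongs to $\{Q,R\}$. Place the leaves of the first two stars in the former, and the leaves of the last two stars in the latter. Counting the triangle as well, these two parts receive at least $a+3=s$ and $b+3\geq s$ vertices respectively. Thus
\begin{equation}\label{eq:type}
\text{for all distinct $i,j,l$ there is a $c\in C$ supported on $\{i,j,l\}$ with $c_i,c_j\geq s$.}
\end{equation}
Let $x\in[0,1-\alpha]^k$ have entries summing to $1$. Given $y\in\mathbb R^k$, let $y_i\geq y_j\geq y_l$ be its three largest entries, and take $c$ as in~\eqref{eq:type}. Then
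$$\langle y,hx\rangle\leq hy_l+s(y_i-y_l)+s(y_j-y_l)\leq\langle y,c\rangle .$$
So no hyperplane strictly separates $hx$ from $C$, and $hx$ lies in the convex hull of $C$. All entries of $w_k(\beta)$ lie strictly between $0$ and $1-\alpha$, so~\ref{space} follows.

For~\ref{cover}, let $v$ be a vertex of a large $k$-box. Pass to a $3$-box that contains $v$ and has parts of a large size $t$. Now let $E^-$ and $E^+$ be its $\lfloor t^2/10\rfloor$ smallest and its $\lfloor t^2/10\rfloor$ largest edges respectively.

Suppose that two edges of $E^-$ meet $v$. There are at least $2.9t^2$ edges outside $E^-$, on $3t$ vertices. By the Erd\H os--Stone theorem, they contain a large $3$-box that is vertex-disjoint from the two edges at $v$. By Claim~\ref{claim:three}, this box contains a copy of $F$, and we replace its first star by the two edges at $v$. If two edges of $E^+$ meet $v$, we replace the last star instead.

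Otherwise, at most $2t+t^2/5$ of the $t^2$ triangles at $v$ use an edge of $E^-\cup E^+$. Take one that does not. Each of $E^-$ and $E^+$ has at least a third of its edges in a single pair of parts. So Fact~\ref{fact:stars} extends this triangle to a copy of $F$.
\end{proof}

\begin{proposition}\label{prop:small}
Every rational $\alpha\in(0,1/2]$ is a tiling threshold.
\end{proposition}

\begin{proof}
A single edge has tiling threshold $1/2$, so let $\alpha<1/2$. Choose $h$ such that $j:=\alpha h$ is an integer with $j\geq4$ and $a:=h-2j-1\geq1$. Let
$$F:=S_2\oplus\underbrace{S_1\oplus\dots\oplus S_1}_{j-3}\oplus\, S_a\oplus S_2 ,$$
which consists of $j$ stars and has $h$ vertices. A copy of $F$ in a bipartite graph has at least $j$ vertices in each part. So no edge-ordering of $K_{\alpha n-1,\,(1-\alpha)n+1}$ has a perfect $F$-tiling.

Now let $\beta\in(\alpha,1/2)$ be rational; we check the conditions of Lemma~\ref{lem:criterion} with $k=2$. By Fact~\ref{fact:stars}, every $C\in\mathcal C_2$ contains $(j,h-j)$, $(j+1,h-j-1)$ and $(h-j,j)$. This gives~\ref{space} and~\ref{div}. For~\ref{cover}, take a vertex $v$ of a large balanced $2$-box, and split the sequence of edges into two halves. One half contains two edges at $v$. By Fact~\ref{fact:stars}, the other half contains a copy of $F$ that is vertex-disjoint from them. Replace its first or its last star, as appropriate, by the two edges at $v$.

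So $\beta$ is admissible. Since $F$ has cuts of sizes $3$ and $5$, Lemma~\ref{lem:reduction} shows that $F$ is tileable and $f(n,F)\leq\beta n+O(1)$. Letting $\beta$ tend to $\alpha$ finishes the proof.
\end{proof}

None of the tiles above has an isolated vertex, so Theorem~\ref{thm:tiling} follows from Propositions~\ref{prop:rational}, \ref{prop:large} and~\ref{prop:small}.\qed

\section{Concluding remarks}\label{sec:conc}

Theorem~\ref{thm:double} also has a consequence for tilings. It was observed in~\cite{aptx} that adding an isolated vertex to a Tur\'anable graph makes it tileable. Applied to $H_t$, this gives tileable graphs $F$ on $h$ vertices with
$$f(n,F)\geq\Big(1-2^{-2^{\Omega(h)}}\Big)n$$
for all large $n$. For these $F$, the smallest complete graph that has a perfect $F$-tiling in every edge-ordering is at least doubly exponentially large in $h$.

The proof of Lemma~\ref{lem:host} relies on $H_t$ having quadratically many edges. We do not know what happens for sparse graphs.

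\begin{question}
How large can $\cor(F)$ be for a Tur\'anable edge-ordered forest on $h$ vertices, or for a Tur\'anable graph on $h$ vertices with bounded maximum degree?
\end{question}

Finally, the tiles in Section~\ref{sec:tiling} are disconnected, except when $\alpha=1/2$. Two disjoint cliques show that a connected tile has threshold at least $1/2$, and this may be the only additional restriction.

\begin{question}
Is every rational number in $[1/2,1)$ the tiling threshold of a connected edge-ordered graph?
\end{question}

\end{document}
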